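# Sequential Coding of Gauss–Markov Sources over Random Erasure Channels: The Exact Cost of Rare Packet Losses

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider zero-delay compression of a Gauss–Markov source when packets are lost at random and the encoder receives no acknowledgments. The frames are spatially i.i.d. and evolve as $s_t=as_{t-1}+w_t$, and every frame counts toward the mean squared error. At each fixed rate we determine the leading term, including its constant, of the smallest possible increase in distortion as the loss probability $p$ tends to zero. The increase is proportional to $p$ if $|a|<1$, to $p^{2/3}$ if $|a|=1$, and to $1/\log(1/p)$ if $|a|>1$.

For $|a|\le1$ we give a single formula that is uniform in $a$ and allows bursts of random length. On the Gilbert channel the law for $|a|=1$ becomes $p^{2/3}\log^{1/3}(1/p)$. The converse holds for all causal codes and rests on a limit to the speed at which a decoder can recover from a loss. The matching scheme combines leaky prediction, binning and sequential hashing.

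**Index Terms**—Sequential coding, streaming, error propagation, packet erasure channels, rate-distortion theory.

## I. Introduction

A live video encoder saves rate by describing each frame relative to what it believes the decoder holds. When a packet is lost without its knowledge, this belief is wrong and the mismatch passes into later frames. Intra refresh, leaky prediction, forward error correction and distributed video coding all spend rate to contain the mismatch. A designer would like to know how much distortion is unavoidable at a given loss rate, and which mechanism attains it.

Sequential coding over an ideal channel was studied in [1], [2]. For Gauss–Markov sources, Khina et al. [3] found the optimal distortion under random losses with instantaneous acknowledgments. Much less is known without acknowledgments. Huang, Kochman and Wornell [4] optimized a class of linear predictive schemes at high rate. Song et al. [5] treated decoders that hold either all packets or only the current one. Sahai and Mitter [6] showed that an unstable source contains a substream of rate $\log|a|$ that needs special protection.

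Etezadi, Khisti and Trott [7], [8] made the problem tractable by replacing the random channel with a worst-case burst and excusing the decoder during a recovery window. For that model Etezadi, Khisti and Chen [9] combined truncated prediction with binning, and they evaluated the scheme numerically on i.i.d. and Gilbert–Elliott channels. To our knowledge, even the order of the optimal excess distortion on such channels was unknown for $|a|\ge 1$.

In this work we treat the random channel directly, excuse no frame, and find the optimal excess distortion up to a factor $1+o(1)$ when losses are rare. For the random walk, the limiting model of highly correlated frames, the answer is an explicit constant times $p^{2/3}$. The solution also identifies the burst length and the recovery window for which a code should be designed.

The main new ingredient is the converse. It shows that the response of any nearly optimal code to a lost packet is approximately linear, and it bounds the speed at which this response can decay. It uses the sub-Gaussian decoupling argument of [10], [11] and, for unstable sources, an auxiliary noisy observation in the manner of Ozarow [12]. Our scheme takes the combination of prediction and binning from [9]. We choose its filter and bin size to meet the converse, and we add sequential hashing, as in [13], to survive atypical loss patterns.

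Section II states the problem and Section III the results. Sections IV and V develop the tools for achievability and for the converse. Sections VI–VIII contain the proofs of the main results, and Section IX concludes.

## II. Problem Statement

Logarithms are natural, and $f_i^j$ denotes $(f_i,\dots,f_j)$.

### A. Source Model

The frames $s_t\in\mathbb R^n$ satisfy $s_0=0$ and
$$s_t=as_{t-1}+w_t,\qquad 1\le t\le L,$$
where the $w_t$ are independent $N(0,I_n)$ vectors. Changing the sign of alternate frames allows us to assume $a\ge0$.

### B. Channel Model

Let $B$ be a positive integer random variable. For $j\in\mathbb Z$ draw $\chi_j\sim\mathrm{Bernoulli}(p)$ and a copy $B_j$ of $B$, all independent of each other and of the source. If $\chi_j=1$ and slot $j$ is not covered by an earlier burst, a burst erases the slots $j,\dots,j+B_j-1$. The set $\mathcal E$ of erased slots is stationary, with loss rate
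$$\varepsilon=\Pr(t\in\mathcal E)=\frac{p\,\mathbb EB}{1-p+p\,\mathbb EB}.$$
The case $B\equiv1$ is the i.i.d. erasure channel. A geometric $B$ gives the two-state Gilbert channel.

The law of $B$ is fixed as $p\to0$. We assume that it is of one of the following two types, and define the *design burst length* $K$ accordingly:
$$K=\begin{cases}\text{the largest value of }B,&B\text{ bounded},\\[2pt] \dfrac{\log(1/p)}{3\lambda},&\Pr(B\ge k)=e^{-\lambda k+o(k)},\quad 0<\lambda<\infty.\end{cases}$$

### C. Distortion-Rate Function

At time $t$ the encoder sends a packet $f_t=F_t(s_1^t)$ taking at most $e^{nR}$ values. The decoder forms $\hat s_t$ from the unerased packets up to time $t$, whose positions it knows. Define
$$D(R,p)=\limsup_{L\to\infty}\ \inf_{n,\ \mathrm{codes}}\ \frac1{nL}\sum_{t=1}^L\mathbb E|s_t-\hat s_t|^2 .$$
Our lower bounds also hold with $\liminf$ in place of $\limsup$.

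We fix $R>\max(0,\log a)$ and write
$$D_0=D_0(R)=\frac1{e^{2R}-a^2},\qquad \mu=-D_0'(R)=2e^{2R}D_0^2,\qquad v=1-(1-a^2)D_0 .$$
Here $D_0$ is the optimal distortion without losses [3], and $v$ is the variance of the quantized innovation in the optimal predictive code.

## III. Main Results

### A. Independent Erasures

**Theorem 1.** *On the i.i.d. erasure channel, as $p\to0$,*
$$D(R,p)-D_0\ \sim\ \begin{cases}\dfrac{v}{1-a^2}\,p,&a<1,\\[8pt] \tfrac12(3\mu)^{1/3}\,p^{2/3},&a=1,\\[6pt] \dfrac{2\mu(\log a)^2}{\log(1/p)},&a>1.\end{cases}$$

With instantaneous acknowledgments the excess distortion is of order $p$ in all three cases [3].

The exponent $2/3$ has a simple informal explanation. Parity of rate $\delta$ repairs a lost packet in about $R/\delta$ frames. The resulting cost $\mu\delta+pR/\delta$ is at best of order $\sqrt p$. Suppose instead that the weight of each packet in the reconstruction decreases by $c$ per frame. A decoder that lacks one packet then mispredicts each later codeword only by an amount $c$, so with binning an extra rate $c^2/2$ lets it continue to decode. The cost is now $\mu c^2/2+p/(3c)$, whose minimum is the value in Theorem 1.

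### B. Burst Erasures and Highly Correlated Sources

For $0\le a\le1$ and $c\ge0$ define
$$\phi_k(c)=\Big(a^k-c\sum_{l=0}^{k-1}a^l\Big)_+,\qquad S(c)=\sum_{k\ge0}\phi_k(c)^2 .$$
Equivalently, $\phi_0=1$ and $\phi_k=(a\phi_{k-1}-c)_+$. Let
$$\Phi=\min_{c\ge0}\Big\{\frac{\mu}{2}Kc^2+\varepsilon v\,S(c)\Big\}.\tag{1}$$

**Theorem 2.** *For every channel of Section II-B, as $p\to0$,*
$$D(R,p)-D_0=(1+o(1))\,\Phi\qquad\text{uniformly in }a\in[0,1].$$

The uniformity covers the whole transition between the first two cases of Theorem 1. For $a=1$ we have $v=1$ and $S(c)=1/(3c)+O(1)$, which gives the following.

**Corollary 1.** *For the random walk,*
$$D(R,p)-D_0\sim\tfrac12(3\mu K)^{1/3}\varepsilon^{2/3}.$$
*On the Gilbert channel with $\Pr(B>k)=e^{-\lambda k}$, the right side equals $\frac12\big(\mu\lambda^{-1}\log(1/p)\big)^{1/3}\varepsilon^{2/3}$.*

The optimal recovery window is $1/c\sim(3\mu K/\varepsilon)^{1/3}$. Note that it depends on $K$, and not only on the typical burst length. The converse shows that a good code must keep tracking the source after any burst whose conditional probability is well above $p^{1/3}$. This requirement slows its recovery from ordinary bursts too.

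### C. Delayed Acknowledgments

**Corollary 2.** *Suppose that the encoder at time $t$ knows $\mathcal E\cap[1,t-T_f]$. Theorem 1 remains true if $T_f\to\infty$ when $a<1$, if $T_f\,p^{1/3}\to\infty$ when $a=1$, and if $\liminf T_f/\log(1/p)>1/(2\log a)$ when $a>1$.*

## IV. Coding Scheme

### A. Test Channel

We first describe a single spatial coordinate. Fix $R_1\in(\max(0,\log a),R)$ and put $\gamma_1=1-e^{-2R_1}$. Starting from $x_0=0$ and $d_0=0$, let
$$\nu_t=\gamma_1(s_t-ax_{t-1})+\tilde w_t,\qquad x_t=ax_{t-1}+\nu_t,\qquad d_t=\mathrm{Var}(s_t-x_t),$$
where $\tilde w_t$ is independent Gaussian noise of variance $\gamma_1(1-\gamma_1)(a^2d_{t-1}+1)$.

By induction, the $\nu_t$ are independent, $s_t-x_t$ is independent of $\nu_1^t$, and
$$d_t=(1-\gamma_1)(a^2d_{t-1}+1),\qquad v_t:=\mathrm{Var}\,\nu_t=\gamma_1(a^2d_{t-1}+1).$$
Thus $h(\nu_t)-h(\tilde w_t)=R_1$, $d_t\le D_0(R_1)$, and $v_t$ is nondecreasing and bounded. If $a\le1$, then $v_t\le v$.

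Given any filter $\phi_0=1,\phi_1,\phi_2,\dots$, put $c_k=a\phi_{k-1}-\phi_k$. With $u_t=0$ for $t\le0$, define
$$u_t=\nu_t+\sum_{k\ge1}c_ku_{t-k},\qquad\text{so that}\qquad x_t=\sum_{k\ge0}\phi_ku_{t-k}.\tag{2}$$
For a set $A$ of times let $\Psi(A)=h(u_A)-\sum_{t\in A}h(\tilde w_t)$.

### B. Quantization and Binning

We fix $L$ and let $n\to\infty$. "Recovers" means with probability tending to one.

**Lemma 1.** *There are random codebooks and a causal encoder such that the joint law of the frames and the selected codewords approaches the $n$-fold product law of $(s_1^L,u_1^L)$ in total variation. Each codeword has two labels, of prescribed rates $r_1$ and $r_2$. Write $b_t$ and $g_t$ for the labels of the codeword selected at time $t$.*

*Let $A$ and $U$ be disjoint. Suppose that the decoder knows the codewords at the times in $U$ and, for each $t\in A$, labels of total rate $r(t)$. It recovers the codewords at the times in $A$, with all their labels, if*
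$$\sum_{t\in A'}r(t)>\Psi(A\cup U)-\Psi\big((A\cup U)\setminus A'\big)\quad\text{for all nonempty }A'\subseteq A.\tag{3}$$

The proof is standard and is given in Appendix A. For $A=\{t\}$, condition (3) reads
$$r(t)>R_1+\tfrac12\log\frac{\mathrm{Var}(u_t|u_U)}{v_t}.\tag{4}$$

There are finitely many erasure patterns and decoding steps, so each step can be analyzed assuming that the earlier ones succeeded. The decoder outputs the linear minimum mean squared error (MMSE) estimate from the recovered codewords, projected onto a ball whose radius is a sufficiently large multiple of $\sqrt n$. The normalized squared error is then uniformly integrable, so its mean converges to the scalar MMSE. Finally, some realization of the random choices does at least as well as their average. It therefore suffices to bound scalar MMSEs.

### C. Sequential Hashing

A *hash stream* of rate $\rho$ for the labels $g_t$ places in packet $t$ a uniformly random function of $g_1^t$ with $\lfloor e^{n\rho}\rfloor$ values. These functions are drawn independently for each $t$.

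**Lemma 2.** *Suppose that the decoder knows $g_1^\tau$. Suppose also that, without using the hash functions, it builds a tree of continuations $g_{\tau+1}^t$ that contains the true one and branches at most $e^{n\sigma_l}$ ways at time $l$. Put*
$$Q_k=\sum_{l=\tau+1}^k\big(\rho\,\mathbf 1\{l\notin\mathcal E\}-\sigma_l\big).$$
*Then the decoder recovers $g_1^{t'}$, where $t'$ is the first maximizer of $Q$ on $[\tau,t]$.*

*Proof.* Consider the paths up to time $t'$ that first differ from the true path at time $k+1$. The expected number of them that match all received hashes is at most $e^{-n(Q_{t'}-Q_k)+o(n)}$. This tends to zero for each $\tau\le k<t'$. ∎

The same construction and lemma apply to the labels $b_t$.

## V. General Bounds on Error Propagation

Now consider an arbitrary causal encoder. For random vectors write $\langle y,z\rangle=\frac1n\mathbb E[y^{\mathsf T}z]$ and $\|y\|^2=\langle y,y\rangle$, where the expectation does not include the channel. Let $\mathcal N(y|F)=(2\pi e)^{-1}e^{2h(y|F)/n}$ be the conditional entropy power. We use three standard facts (see [14] for the first two):

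- $\mathcal N(y|F)\le\|y-\mathbb E[y|F]\|^2$.
- If $w\sim N(0,\sigma^2I_n)$ is independent of $(y,F)$, then $\mathcal N(y+w|F)\ge\mathcal N(y|F)+\sigma^2$.
- The Donsker–Varadhan inequality: $\mathbb E_Pg\le D(P\|Q)+\log\mathbb E_Qe^g$.

In the converse arguments we reuse the symbols of Section IV for the corresponding quantities of the given encoder:
$$x_t=\mathbb E[s_t|f_1^t],\qquad \nu_t=x_t-ax_{t-1},\qquad d_t=\|s_t-x_t\|^2,\qquad q_t=\mathcal N(s_t|f_1^t)\le d_t,$$
with $q_0=d_0=0$. The $\nu_t$ are martingale differences, and $v_t:=\|\nu_t\|^2=a^2d_{t-1}+1-d_t$.

The *redundancy* of packet $t$ is $\delta_t=R-\frac1nH(f_t|f_1^{t-1})\ge0$. Put $\Delta_{l,t}=\delta_{l+1}+\dots+\delta_t$. For any subcollection $F$ of the packets $f_1^l$,
$$I(f_1^l;f_{l+1}^t|F)=H(f_{l+1}^t|F)-H(f_{l+1}^t|f_1^l)\le n\Delta_{l,t}.\tag{5}$$

We consider a sequence of codes with $L\to\infty$ whose average distortion converges to a finite value $D_0+X$. An overbar denotes the limit of a time average. We pass to a subsequence along which the finitely many averages that we use converge.

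The first lemma says that redundancy is paid for in distortion.

**Lemma 3.** $\quad\mu\bar\delta+\overline{d-q}+\tfrac12\overline{(q-2D_0)_+}\ \le\ \bar d-D_0\ \le\ X.$

*Proof.* The entropy power inequality gives
$$R-\delta_t\ge\tfrac1nI(s_t;f_t|f_1^{t-1})\ge\tfrac12\log\frac{a^2q_{t-1}+1}{q_t}.$$
Let $r(q)=\frac12\log(a^2+1/q)$. Summing over $t$ and using $q_L\le d_L=O(L)$ yields $R-\bar\delta\ge\overline{r(q)}$.

The function $q-D_0+\mu(r(q)-R)$ vanishes at $D_0$ and has derivative
$$1-\frac{D_0(a^2D_0+1)}{q(a^2q+1)}.$$
This derivative has the sign of $q-D_0$ and is at least $\frac12$ for $q\ge2D_0$. The function is therefore at least $\frac12(q-2D_0)_+$, and averaging gives the first inequality. The second holds because $x_t$ is the best estimate from all the packets. ∎

The next lemma says that a lost innovation remains nearly unknown. For $t\ge i$ let
$$M_{i,t}=\mathbb E[\nu_i\,|\,f_1^{i-1},f_{i+1}^t].$$

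**Lemma 4.** *If $a\le1$, then*
$$\|M_{i,t}\|^2\le(d_{i-1}-q_{i-1})+(q_{i-1}-2D_0)_++2(2D_0+1)\Delta_{i,t}.$$

*Proof.* Given $f_1^i$, draw $F'$ from the conditional law of $f_{i+1}^t$, conditionally independently of the source. Then $\mathbb E[s_i|f_1^i,F']=x_i$, so the MMSE of $s_i$ given $(f_1^{i-1},F')$ is $a^2d_{i-1}+1-\|M_{i,t}\|^2$.

By data processing and (5),
$$I(s_i;F'|f_1^{i-1})\le I(f_i;F'|f_1^{i-1})\le n\Delta_{i,t}.$$
The same MMSE is therefore at least $(a^2q_{i-1}+1)e^{-2\Delta_{i,t}}$. Rearrange and use $1-e^{-2\Delta}\le\min(1,2\Delta)$. ∎

Now fix a burst $J=\{j-\kappa+1,\dots,j\}$. For $t\ge j$, let $\mathbb E_t$ denote conditional expectation given the packets up to time $t$ outside $J$. Put
$$e_t=s_t-\mathbb E_ts_t,\qquad z=\sum_{i\in J}\nu_i .$$

**Lemma 5 (Speed limit).** *If $a\le1$ and $j\le l\le t$, then*
$$\langle e_t,z\rangle\ \ge\ a^{t-l}\langle e_l,z\rangle-\|z\|\sqrt{2(t-l)\Delta_{l,t}}-\|e_l\|\sum_{i\in J}\|M_{i,t}\| .$$

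*Proof.* The vector $\xi=s_t-a^{t-l}s_l$ is independent of $f_1^l$ and has i.i.d. centered Gaussian entries of variance at most $t-l$. Put $\psi=\mathbb E_t\xi$. Since $z-\mathbb E_tz$ is orthogonal to both $\mathbb E_ts_t$ and $\mathbb E_ls_l$,
$$\langle e_t,z\rangle=\langle s_t,z-\mathbb E_tz\rangle=a^{t-l}\langle e_l,z\rangle-a^{t-l}\langle e_l,\mathbb E_tz\rangle-\langle\psi,z\rangle .$$
We have $\mathbb E_t\nu_i=\mathbb E_tM_{i,t}$ for $i\in J$, so $\|\mathbb E_tz\|\le\sum_{i\in J}\|M_{i,t}\|$.

It remains to bound $\langle\psi,z\rangle$. By Jensen's inequality, every fixed $y\in\mathbb R^n$ satisfies
$$\mathbb E_l\,e^{y^{\mathsf T}\psi}\le\mathbb E_l\,e^{y^{\mathsf T}\xi}\le e^{(t-l)|y|^2/2}.$$
Fix a value of $f_1^l$, which determines $z$, and take $y=\alpha z$ with $\alpha>0$. Apply the Donsker–Varadhan inequality to two laws of $f_{l+1}^t$: its law given $f_1^l$, and its law given only those packets of $f_1^l$ that lie outside $J$. Averaging over $f_1^l$ and using (5) gives
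$$\alpha\langle\psi,z\rangle\le\Delta_{l,t}+\tfrac12\alpha^2(t-l)\|z\|^2 .$$
Optimizing over $\alpha$ completes the proof. ∎

## VI. Stable Sources and Random Walks: Proof of Theorem 2

In this section $C$ denotes constants that depend only on $R$ and the law of $B$. The terms $O(\cdot)$ and $o(\cdot)$ refer to $p\to0$. They are uniform in $a\in[0,1]$, but may depend on auxiliary parameters that are held fixed. Note that $D_0$, $\mu$ and $v$ are bounded above and away from zero uniformly in $a$, and that $v\le1$.

Put
$$W_p=(K/p)^{1/3},\qquad \Lambda=\min\{W_p,\ 1/(1-a)\}.$$
The following elementary estimates are proved in Appendix B.

**Lemma 6.** *For small $p$ we have $p\Lambda/C\le\Phi\le Cp\Lambda$. Moreover, there is an $\alpha>0$ such that the number $Y$ of erasures in any window of $l\ge1$ slots satisfies, for all $\kappa\ge1$ and all slots $i$,*
$$\mathbb Ee^{\alpha Y}\le e^{Cpl},\tag{6}$$
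$$\Pr(Y>\kappa)\le C(pl)^2+pl\,\mathbb E[B\mathbf 1\{B>\kappa\}],\tag{7}$$
$$\mathbb E[Y\mathbf 1\{i\in\mathcal E\}]\le Cp(1+pl).\tag{8}$$

### A. Achievability

Fix $\eta\in(0,\frac12)$. We show that $D(R,p)-D_0\le(1+C\eta+o(1))\Phi$. Let $c_0$ attain the minimum in (1). Lemma 6 gives $Kc_0^2\le Cp\Lambda$, so
$$c_0\le C/W_p,\qquad c_0\Lambda\le C(\Lambda/W_p)^{3/2}.$$

Suppose first that $\Lambda<\eta W_p$. Then $\Lambda=1/(1-a)$ and $\phi_k(c_0)\ge a^k-c_0\Lambda$, so $S(c_0)\ge S(0)-C\eta\Lambda$. In this case we use plain predictive coding: take $u_t=\nu_t$ and send a label of rate $R>R_1$. Every received packet can be decoded on its own, and the distortion is at most $D_0(R_1)+\varepsilon vS(0)$. Letting $R_1\uparrow R$ proves the claim.

From now on assume $\Lambda\ge\eta W_p$, so that $\Phi\ge\eta p^{2/3}/C$. Put $c=\max(c_0,\eta/W_p)$. The objective in (1) at $c$ is at most $(1+C\eta)\Phi$.

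*1) Encoder.* Use the filter $\phi_k(c)$ in (2). Then $0\le c_k\le c$, and $c_k=0$ for $k>W:=\lceil1/c\rceil$. Let $\kappa_+=K$ if $B$ is bounded, and $\kappa_+=\lceil(1+\eta)K\rceil$ otherwise. Set
$$G=\lceil\log^2(1/p)\rceil,\qquad r_1=R_1+\tfrac12(1+2\eta)\kappa_+c^2,\qquad r_2=Gc^2,\qquad\rho=\eta c^2 .$$
Packet $t$ contains $b_t$ and the symbols of two independent hash streams of rate $\rho$, one for each label sequence. The label $g_t$ itself is not sent. We choose $R_1$ so that $r_1+2\rho=R$. Then
$$D_0(R_1)\le D_0+(1+C\eta+o(1))\tfrac\mu2Kc^2.\tag{9}$$

*2) Effect of missing codewords.* Suppose that the decoder lacks only the codewords in a set $J$ with $|J|\le G$. It can estimate them recursively by setting $\nu_j=0$ in (2). The errors satisfy
$$\zeta_j=\nu_j+\sum_{i\in J,\ i<j}c_{j-i}\zeta_i,\qquad j\in J .$$
The coefficient matrix of the sum has operator norm at most $cG=o(1)$. For small $p$, the covariance matrix of the errors up to time $l$ is therefore at most $(1+\eta)v_l$ times the identity. Consequently,
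$$\mathrm{Var}\big(u_l\,\big|\,u_{[1,l)\setminus J}\big)\le v_l\Big(1+(1+\eta)c^2\,\big|J\cap[l-W,l)\big|\Big),\tag{10}$$
$$\mathrm{Var}\big(s_l\,\big|\,u_{[1,l]\setminus J}\big)\le D_0(R_1)+(1+\eta)v\sum_{j\in J,\ j\le l}\phi_{l-j}^2 .\tag{11}$$

*3) The first hash stream.* Fix a time $t$. Apply Lemma 2 to the labels $b_l$, starting at time $0$, with $\sigma_l=r_1\mathbf 1\{l\in\mathcal E\}$. Let $\tau$ be the resulting maximizer. The decoder recovers $b_1^\tau$. Since $r_1>R_1$, it then recovers all codewords up to time $\tau$ by (4).

Put $J=\mathcal E\cap(\tau,t]$ and $Z=|J|$. The inequality $Q_t\le Q_\tau$ gives
$$t-\tau\le RZ/\rho.\tag{12}$$
Thus $Z=k$ requires at least $k$ erasures among the last $\lfloor Rk/\rho\rfloor$ slots. Since $p/\rho\to0$, inequality (6) gives $\Pr(Z=k)\le e^{-\alpha k/2}$ for small $p$.

If $Z>G$, the decoder extrapolates from $x_\tau$, with distortion at most $D_0(R_1)+RZ/\rho$. The expected contribution of the second term is at most
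$$\sum_{k>G}\frac{Rk}{\rho}\,e^{-\alpha k/2}=o(p).$$

*4) The second hash stream.* Suppose that $Z\le G$. Call a received slot $l\in(\tau,t]$ *critical* if $|J\cap[l-W,l)|>\kappa_+$. By (4) and (10), the codewords of the received slots can be recovered one after another, using $b_l$ at a noncritical slot and $(b_l,g_l)$ at a critical one.

The decoder builds a tree as follows. At each erased or critical slot it tries all values of $g_l$. Along each path it runs the successive decoder just described, and at each noncritical received slot it reads $g_l$ off the decoded codeword. The tree contains the true path. It has $\sigma_l=r_2$ at no more than $G(W+1)$ slots, and $\sigma_l=0$ elsewhere.

By Lemma 2, the decoder recovers all codewords outside $J$ up to a time $t'$ that satisfies $\rho(t-t'-G)\le G(W+1)r_2$. Hence
$$t-t'\le T:=G+\lceil G^2(W+1)/\eta\rceil=p^{-1/3+o(1)} .$$

*5) Distortion.* If none of the last $T$ slots is critical, successive decoding continues to time $t$ and (11) applies at $l=t$. The mean of the sum in (11) is at most $\varepsilon S(c)$.

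Otherwise the decoder extrapolates from $t'$, with distortion at most $D_0(R_1)+2G+T$. This case requires more than $\kappa_+$ erasures among the last $T+W$ slots. We have $\mathbb E[B\mathbf 1\{B>\kappa_+\}]\le p^{(1+\eta)/3+o(1)}$, so by (7) the additional expected distortion is at most
$$p^{-1/3+o(1)}\big(p^{4/3}+p^{1+\eta/3}\big)=o(p^{2/3}).$$

At every time $t$ the expected distortion is therefore at most $D_0(R_1)+(1+\eta)\varepsilon vS(c)+o(\Phi)$. Together with (9), this proves achievability.

### B. Converse

Consider a sequence of codes as in Section V. We may assume $X\le2\Phi\le Cp\Lambda$, so that $\bar\delta\le Cp\Lambda$ by Lemma 3. Since $d_t\le d_{t-1}+1$ and $\sum_td_t$ grows at most linearly in $L$, the maximum of $d_t$ grows at most like $\sqrt L$. The same is true of every quantity averaged below, so a fixed time shift does not change any average. In particular,
$$\bar v=1-(1-a^2)\bar d\in[v-X,\ v].$$

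Fix $\eta\in(0,\frac12)$ and a large number $A$. Let $\kappa_-=K$ if $B$ is bounded, and $\kappa_-=\lfloor(1-\eta)K\rfloor$ otherwise. Define
$$c=\sqrt{2\bar\delta/\kappa_-},\qquad N=\lceil A\Lambda\rceil,\qquad\kappa=\begin{cases}1,&\Lambda\le p^{-1/4},\\ \kappa_-,&\Lambda>p^{-1/4}.\end{cases}$$
Then $N':=N+\kappa=O(\Lambda)$ and $pN'\to0$. Lemmas 3 and 4 give
$$\omega^2:=\max_{0\le k<N'}\overline{\|M_{t-k,t}\|^2}=O(p\Lambda^2)\le p^{1/3+o(1)}.\tag{13}$$
For a finite sequence, $|\cdot|$ denotes the Euclidean norm.

*1) Every erasure incurs the same response.* Define
$$\beta_{i,t}=\langle s_t,\nu_i-M_{i,t}\rangle,\qquad \beta_k=\overline{\beta_{t-k,t}}\quad(0\le k<N').$$
The vector $\nu_i-M_{i,t}$ is a function of $f_1^t$, and it is orthogonal to every square-integrable function of $(f_1^{i-1},f_{i+1}^t)$. So any estimate $\hat s_t$ that is formed without packet $i$ satisfies
$$\langle s_t-\hat s_t,\ \nu_i-M_{i,t}\rangle=\langle x_t-\hat s_t,\ \nu_i-M_{i,t}\rangle=\beta_{i,t}.\tag{14}$$

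For the actual decoder, put $\iota_k=\mathbf 1\{t-k\in\mathcal E\}$. Then
$$\sum_{k<N'}\iota_k\beta_k\beta_{t-k,t}=\Big\langle x_t-\hat s_t,\ \sum_{k<N'}\iota_k\beta_k\nu_{t-k}-\sum_{k<N'}\iota_k\beta_kM_{t-k,t}\Big\rangle .$$
We average this identity over time and over the channel.

- The left side averages to $\varepsilon|\beta|^2$.
- The average of $\|x_t-\hat s_t\|^2$ is $X-(\bar d-D_0)$, which is at most $X-\mu\bar\delta$ by Lemma 3.
- By orthogonality, the squared norm of the first sum on the right averages to $\varepsilon\bar v|\beta|^2$.
- The squared norm of the second sum is at most $(\sum_k\iota_k)\sum_k\iota_k\beta_k^2\|M_{t-k,t}\|^2$. By (8), its average is at most $C\varepsilon\omega^2|\beta|^2$.

The Cauchy–Schwarz inequality now gives
$$\varepsilon|\beta|^2\le(v+o(1))\,(X-\mu\bar\delta).\tag{15}$$

*2) Long bursts cannot be abandoned.* Use the notation of Lemma 5 for a burst of length $\kappa$ that ends at $j$. Averaging over $j$, define for $0\le k<N$
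$$y_k=\frac1\kappa\,\overline{\langle e_{j+k},z\rangle},\qquad P_k=\overline{\|e_{j+k}\|^2},\qquad\theta_k=\omega\sqrt{P_k}.$$

For each $k<N$, consider the event that the first erased slot of $(t-N',t]$ is $t-k-\kappa+1$ and that a burst of length at least $\kappa$ starts there. These events are disjoint, and each has probability at least $p\Pr(B\ge\kappa)(1-\varepsilon N')$. On the $k$th event the distortion is at least $\|e_t\|^2$, computed with $j=t-k$. On every erasure pattern it is at least $d_t$. Therefore, for small $p$,
$$\tfrac12\,p\Pr(B\ge\kappa)\sum_{k<N}(P_k-\bar d)\le X.\tag{16}$$

It follows that $\sum_kP_k=O(\Lambda/\Pr(B\ge\kappa))$. Our choice of $\kappa$ ensures $\Pr(B\ge\kappa)\ge p^{(1-\eta)/3+o(1)}$. Also $P_0\le\bar d+\kappa$. With (13), these bounds give
$$|\theta|=o(\sqrt\Lambda),\qquad\theta_0=o(1).\tag{17}$$

By (14), $\langle e_t,\nu_i\rangle=\beta_{i,t}+\langle e_t,M_{i,t}\rangle$ for $i\in J$. Thus $y_k$ differs from $\kappa^{-1}\sum_{r<\kappa}\beta_{k+r}$ by at most $\theta_k$. A moving average does not increase the Euclidean norm, so
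$$|\beta|\ge|y|-o(\sqrt\Lambda).\tag{18}$$

*3) The response decays slowly.* We have $\mathbb E_jz=0$ and $\langle s_j,\nu_i\rangle=a^{j-i}v_i$ for $i\in J$. Hence $y_0=\bar v\,\kappa^{-1}\sum_{r<\kappa}a^r$. Next, average Lemma 5 over $j$, using the Cauchy–Schwarz inequality and $\overline{\|z\|^2}=\kappa\bar v\le\kappa$. This gives
$$y_{k+m}\ge a^my_k-m\sqrt{2\bar\delta/\kappa}-\theta_k\qquad(k+m<N).\tag{19}$$

Put $\ell=\lceil\Lambda/A\rceil$. Write $k<N$ as $k=r+i\ell$, where $0\le r<\ell$ and $i\le A^2+1$. Apply (19) once with step $r$ and then $i$ times with step $\ell$. The total coefficient of $\sqrt{2\bar\delta/\kappa}$ is
$$\sum_{l<k}a^{\ell\lfloor l/\ell\rfloor}\le\ell+\sum_{l<k}a^l .$$
We obtain
$$y_k\ge a^ky_0-\sqrt{2\bar\delta/\kappa}\,\Big(\ell+\sum_{l<k}a^l\Big)-\theta_k',\tag{20}$$
where $\theta'_k=\theta_0+\sum_{m=1}^i\theta_{k-m\ell}$. By (17), $|\theta'|=o(\sqrt\Lambda)$.

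If $\Lambda\le p^{-1/4}$, then $y_0=v-o(1)$, and the middle term of (20) is $O(\sqrt{p\Lambda^3})=o(1)$.

If $\Lambda>p^{-1/4}$, then $1-a<p^{1/4}$, so $y_0=1-o(1)$. In this case $\sqrt{2\bar\delta/\kappa}=c$ and $c\Lambda\le C\sqrt{p\Lambda^3/K}\le C$, so $c\ell\le C/A$ for small $p$.

In both cases $|y_k|\ge v\phi_k(c)-C/A-o(1)-\theta_k'$. Let $S_N=\sum_{k<N}\phi_k(c)^2$. The triangle inequality and (18) give, for small $p$,
$$|\beta|\ge v\sqrt{S_N}-C\sqrt{\Lambda/A}.\tag{21}$$

*4) Completing the bound.* By (15), $|\beta|^2\le C\Lambda$. Then (21) gives $S_N\le C\Lambda$, with $C$ independent of $A$.

The sequence $\phi_k$ is nonincreasing, so $\phi_N^2\le S_N/N\le C/A$. It also satisfies
$$\phi_{N+k}=\Big(a^k\phi_N-c\sum_{l<k}a^l\Big)_+\le\phi_N\phi_k .$$
Hence $S(c)\le S_N/(1-\phi_N^2)\le S_N+C\Lambda/A$ when $A$ is large. Substituting this and (21) into (15), we find that for small $p$
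$$X\ \ge\ \frac\mu2\kappa_-c^2+\varepsilon vS(c)-\frac{Cp\Lambda}{\sqrt A}\ \ge\ \Big(\frac{\kappa_-}{K}-\frac{C}{\sqrt A}\Big)\Phi .$$
Let $p\to0$, and then let $A\to\infty$ and $\eta\to0$. This proves Theorem 2. ∎

## VII. Unstable Sources: Proof of Theorem 1

On the i.i.d. channel $K=1$ and $\varepsilon=p$. For fixed $a<1$ the minimizer in (1) tends to zero, and $S(c)\to1/(1-a^2)$ as $c\to0$. This gives the first case of Theorem 1. The second case is Corollary 1. It remains to treat a fixed $a>1$. Constants may now depend on $a$, and we fix $\eta\in(0,1)$.

### A. Achievability

Use the filter $\phi_k=a^{-k}$ in (2). Then $c_k=(a^2-1)a^{-k}$ and $1+\sum_kc_k^2=a^2$. Moreover $u_l=x_l-x_{l-1}/a$, which gives
$$x_l=\frac{a^2u_l-\nu_l}{a^2-1}.\tag{22}$$
Thus $u_l$ alone determines $s_l$ with bounded mean squared error.

Set
$$\delta=\frac{2(1+\eta)(\log a)^2}{\log(1/p)},\qquad r_1=R_1+\delta,\qquad\rho=\eta\delta,$$
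and choose $R_1$ so that $r_1+\rho=R$. Packet $t$ contains $b_t$ and a symbol of a hash stream of rate $\rho$ for these labels.

Fix $t$, and define $\tau$, $J$ and $Z$ as in step 3 of Section VI-A. The decoder knows all codewords up to time $\tau$. By (12) and a union bound,
$$\Pr(Z=k)\le\binom{\lfloor Rk/\rho\rfloor}{k}p^k\le\Big(\frac{eRp}{\rho}\Big)^k.\tag{23}$$

We next show that the decoder recovers a recent codeword. Consider the $t\times t$ unit lower triangular matrix that maps $(u_l/\sqrt{v_l})_l$ to $(\nu_l/\sqrt{v_l})_l$. Its entries below the diagonal are $-c_{l-j}\sqrt{v_j/v_l}$, so each column has norm at most $a$. For $V\subseteq[1,t]$, let $\Gamma_V$ be the Gram matrix of the columns indexed by $V$. This is the conditional precision matrix of the normalized variables in $V$ given the others. Therefore
$$\Psi([1,t]\setminus V)=(t-|V|)R_1+\tfrac12\log\det\Gamma_V.\tag{24}$$
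The minor with rows and columns in $V$ equals one. The Cauchy–Binet formula and Hadamard's inequality thus give $1\le\det\Gamma_V\le a^{2|V|}$.

Among the sets $V$ with $J\subseteq V\subseteq(\tau,t]$, choose one that minimizes
$$\delta|V|+\tfrac12\log\det\Gamma_V$$
and is maximal under inclusion among the minimizers. Enlarging $V$ within $(\tau,t]$ strictly increases this objective. By (24), that is exactly condition (3) for $A=(\tau,t]\setminus V$ and $U=[1,\tau]$. So the decoder recovers every codeword outside $V$. Comparing the objective at $V$ with its value at $J$ gives
$$|V|\le Z\Big(1+\frac{\log a}{\delta}\Big).$$

In particular, the decoder knows $u_l$ for some $l\ge t-|V|$, where $l=0$ is allowed. By (22) and extrapolation, its distortion is at most
$$Ca^{2|V|}\le C\big(a^2p^{-1/(1+\eta)}\big)^Z .$$
If $Z=0$, then $\tau=t$ and the distortion is at most $D_0(R_1)$. By (23), the expected distortion is therefore at most
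$$D_0(R_1)+C\sum_{k\ge1}\Big(\frac{ea^2R\,p^{\eta/(1+\eta)}}{\rho}\Big)^k=D_0+(1+\eta+o(1))\,\mu\delta .$$
Letting $\eta\to0$ proves the upper bound.

### B. Converse

Consider a sequence of codes as in Section V. We may assume that $X\to0$ as $p\to0$. Put
$$k=\Big\lceil\frac{(1+\eta)\log(1/p)}{2\log a}\Big\rceil,\qquad\sigma^2=p^{-1-\eta/2},\qquad\gamma=\frac1{a^2-1}.$$
Then $\sigma^2a^{-2k}\le p^{\eta/2}$, and $\sigma^2\ge\gamma$ for small $p$.

For $i\le L-k$, let $Y$ be $s_{i+k}$ plus independent $N(0,\sigma^2I_n)$ noise. By (5) and the chain rule,
$$n\Delta_{i,i+k}\ge I(f_i;Y|f_1^{i-1})-I(f_i;Y|f_1^{i-1},f_{i+1}^{i+k}).\tag{25}$$

For the first term of (25), the two entropy power facts give
$$\mathcal N(Y|f_1^{i-1})\ge a^{2k+2}(q_{i-1}+\gamma),\qquad\mathcal N(Y|f_1^i)\le a^{2k}(d_i+\gamma+p^{\eta/2}).$$
For the second term, let $m_i$ be the MMSE per coordinate of $s_{i+k}$ given $(f_1^{i-1},f_{i+1}^{i+k})$. This term is at most $\frac n2\log(1+m_i/\sigma^2)\le nm_i/(2\sigma^2)$. Consequently,
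$$\Delta_{i,i+k}\ge\log a+\frac12\log\frac{q_{i-1}+\gamma}{q_i+\gamma}-\frac{d_i-q_i+p^{\eta/2}}{2\gamma}-\frac{m_i}{2\sigma^2}.$$

Sum over $i$, divide by $L$, and let $L\to\infty$. The second term on the right telescopes to a quantity of order at most $\log L$, so it vanishes in the limit. Lemma 3 gives $\overline{d-q}\le X$. Packet $i$ is erased with probability $p$, so
$$p\,\bar m\le D_0+X.\tag{26}$$
Therefore
$$k\bar\delta\ge\log a-\frac{X+p^{\eta/2}}{2\gamma}-\frac{(D_0+X)\,p^{\eta/2}}2=\log a-o(1).$$
By Lemma 3, $X\ge\mu\bar\delta\ge(1-o(1))\mu\log a/k$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

## VIII. Delayed Acknowledgments: Proof of Corollary 2

The encoder can ignore the acknowledgments, so only the converse needs proof. For each fixed erasure pattern the encoder is an ordinary causal encoder, and the finite-horizon inequalities of Section V hold for it. We now let every overbar include the expectation over the pattern. The estimates for boundary terms continue to hold, by applying them to $\mathbb Ed_t$ and using Jensen's inequality for the logarithms.

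The law of the channel enters the converses only through (15), (16) and (26). These steps pair quantities defined by the encoder up to time $t$ with erasure events in the last $N'$ slots when $a\le1$, or in the last $k+1$ slots when $a>1$.

For fixed $A$ and sufficiently small fixed $\eta$, the hypotheses place these slots inside $(t-T_f,t]$ once $p$ is small. The encoder up to time $t$ depends only on $\mathcal E\cap[1,t-T_f]$, which is independent of those events. The expectations therefore factor as before, and (15), (16) and (26) remain valid. ∎

## IX. Conclusions

We have determined the leading cost of rare, unacknowledged packet losses in zero-delay coding of Gauss–Markov sources. Plain predictive coding is optimal to first order for a fixed stable source. For the random walk, a triangular reconstruction filter with binning is optimal, and the cost scales as $p^{2/3}$ under independent losses. For an unstable source it suffices to reflect the source pole into the unit circle, and the cost decays only as $1/\log(1/p)$. For bursty channels, the results derive the parameters of the worst-case model of [7] from the channel statistics.

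These results are asymptotic in $p$, and the schemes use long frames. The exact distortion at a fixed loss probability remains open, as do the cases of higher-order sources and of unstable sources with bursty losses.

## Appendix A: Proof of Lemma 1

We use the likelihood encoder of [15]. Let $I_t=h(u_t)-h(\tilde w_t)$, let $\pi_t$ be the $n$-fold marginal density of $u_t$, and fix a small $\gamma>0$. Codebook $t$ consists of $N_t=\lceil e^{n(I_t+\gamma)}\rceil$ independent draws from $\pi_t$, with independent uniform labels.

Let $\Omega_i$ be the ratio, evaluated at codeword $i$, of the test channel density (given the frames so far and the earlier selected codewords) to $\pi_t$. The encoder selects $i$ with probability proportional to $\Omega_i$.

Compare this with an ideal experiment in which the selected index is uniform, its codeword is drawn from the test channel, and all other codewords are drawn from $\pi_t$. If the earlier steps are ideal, replacing step $t$ by its ideal version changes the joint law in total variation by
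$$\tfrac12\,\mathbb E\Big|\frac1{N_t}\sum_i\Omega_i-1\Big| .$$
Split each $\Omega_i$ according to whether it exceeds $e^{n(I_t+\gamma/2)}$. The mean of the upper part tends to zero by the law of large numbers. The average of the lower parts has conditional variance at most $e^{-n\gamma/2}$. So the distance tends to zero, and we may replace all $L$ steps in turn. In the ideal experiment the frames and the selected codewords have exactly the product law, and the other codewords and all labels are independent of them.

For nonempty $A'\subseteq A$, put $A''=(A\cup U)\setminus A'$ and
$$\Theta_{A'}=\sum_{t\in A'}h(u_t)-h(u_{A'}|u_{A''}).$$
The decoder looks for a tuple of indices with the given labels whose codewords satisfy, for every such $A'$,
$$\log\frac{\pi(u_{A'}|u_{A''})}{\prod_{t\in A'}\pi_t(u_t)}\ge n(\Theta_{A'}-\gamma),$$
where the numerator is the $n$-fold conditional density. The true tuple passes by the law of large numbers. By Markov's inequality, a tuple that is wrong exactly on $A'$ passes with probability at most $e^{-n(\Theta_{A'}-\gamma)}$. The expected number of passing tuples of this kind with the right labels therefore has exponent at most
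$$\sum_{t\in A'}\big(I_t-r(t)\big)-\Theta_{A'}+(L+1)\gamma .$$
Since $\sum_{t\in A'}I_t-\Theta_{A'}=\Psi(A\cup U)-\Psi(A'')$, condition (3) makes this negative for small $\gamma$. ∎

## Appendix B: Proof of Lemma 6

For the upper bound on $\Phi$, take $c=0$ or $c=1/W_p$ in (1). We have $S(0)\le1/(1-a)$, $S(1/W_p)\le W_p+1$ and $K/W_p^2=pW_p$.

For the lower bound, first let $c\ge1/(2\Lambda)$. Then $Kc^2\ge p\Lambda/4$, because $\Lambda^3\le K/p$. If instead $c<1/(2\Lambda)$, then $\phi_k\ge1-k(1-a)-kc\ge\frac12$ for $k\le\Lambda/3$, so $S(c)\ge\Lambda/12$.

For the channel estimates, call $[j,j+B_j)$ *marked* if $\chi_j=1$. Every erased slot lies in a marked interval, and the marks and lengths are independent over $j$. An interval of length $B$ meets a window of $l$ slots for $l+B-1\le lB$ starting points. Hence
$$\log\mathbb Ee^{\alpha Y}\le pl\,\mathbb E[Be^{\alpha B}],$$
which proves (6) for sufficiently small $\alpha$.

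If $Y>\kappa$, then either two marked intervals meet the window, or one of length greater than $\kappa$ does. These events have probability at most $(pl\,\mathbb EB)^2$ and $pl\,\mathbb E[B\mathbf 1\{B>\kappa\}]$, respectively. This proves (7).

Finally, bound both $Y$ and $\mathbf 1\{i\in\mathcal E\}$ by sums over marked intervals. In the expectation of their product, the terms that use the same interval twice contribute at most $p\,\mathbb EB^2$. The remaining terms contribute at most $p^2l(\mathbb EB)^2$. This proves (8). ∎

## References

[1] H. Viswanathan and T. Berger, "Sequential coding of correlated sources," *IEEE Trans. Inf. Theory*, vol. 46, no. 1, 2000.

[2] N. Ma and P. Ishwar, "On delayed sequential coding of correlated sources," *IEEE Trans. Inf. Theory*, vol. 57, no. 6, 2011.

[3] A. Khina, V. Kostina, A. Khisti, and B. Hassibi, "Tracking and control of Gauss–Markov processes over packet-drop channels with acknowledgments," *IEEE Trans. Control Netw. Syst.*, vol. 6, no. 2, 2019; arXiv:1702.01779.

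[4] Y.-Z. Huang, Y. Kochman, and G. W. Wornell, "Causal transmission of colored source frames over a packet erasure channel," in *Proc. Data Compression Conf.*, 2010, pp. 129–138.

[5] L. Song, J. Chen, J. Wang, and T. Liu, "Gaussian robust sequential and predictive coding," *IEEE Trans. Inf. Theory*, vol. 59, no. 6, 2013.

[6] A. Sahai and S. Mitter, "Source coding and channel requirements for unstable processes," arXiv:cs/0610143, 2006.

[7] F. Etezadi, A. Khisti, and M. Trott, "Sequential coding of Markov sources over burst erasure channels," arXiv:1202.5259, 2012.

[8] F. Etezadi, A. Khisti, and M. Trott, "Zero-delay sequential transmission of Markov sources over burst erasure channels," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014; arXiv:1410.2326.

[9] F. Etezadi, A. Khisti, and J. Chen, "A truncated prediction framework for streaming over erasure channels," *IEEE Trans. Inf. Theory*, vol. 63, no. 11, pp. 7322–7351, 2017.

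[10] D. Russo and J. Zou, "How much does your data exploration overfit? Controlling bias via information usage," *IEEE Trans. Inf. Theory*, vol. 66, no. 1, 2020.

[11] A. Xu and M. Raginsky, "Information-theoretic analysis of generalization capability of learning algorithms," in *Advances in Neural Information Processing Systems*, 2017.

[12] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, no. 10, 1980.

[13] S. C. Draper, C. Chang, and A. Sahai, "Lossless coding for distributed streaming sources," *IEEE Trans. Inf. Theory*, vol. 60, no. 3, 2014.

[14] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[15] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, no. 4, 2016.
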